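\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Schur indices of affine quivers]{Theta functions and the Schur indices of affine $D$ and $E$ quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Schur index of the superconformal quiver gauge theories of affine types $D$ and $E$, in every rank and with all baryonic fugacities. Up to explicit factors, the Fourier coefficients of the index are those of a derivative of the theta function of the weight lattice. This extends work of Bourdier, Drukker, and Felix, which treats circular quivers. We deduce the complete large rank expansion of the index, whose terms are built from quasimodular forms, and an asymptotic expansion as $q\to1$ with exponentially small error.
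\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Four-dimensional superconformal field theories have become a rich source of $q$-series with modular properties. Each theory with $\mathcal N=2$ supersymmetry has a \emph{Schur index} \cite{GRRY}, which is interpreted in \cite{BLLPRR} as the character of a vertex algebra. For a gauge theory the index is a precise mathematical object: it is the integral of a quotient of Jacobi theta functions over a maximal torus of the gauge group. The number of variables grows with the rank, and it is a basic problem to evaluate such integrals for all ranks at once.

One of the standard families of such theories is attached to the finite subgroups $\Gamma\subset\mathrm{SU}(2)$. Its members describe $N$ D3-branes at the singularity $\C^2/\Gamma$ \cite{DM}, and their quivers are the affine Dynkin diagrams. If $\Gamma$ is cyclic, then the quiver is a cycle. Bourdier, Drukker, and Felix \cite{BDF1,BDF2} treated this case with an elliptic Cauchy determinant, and found the complete large $N$ expansion for cycles with one or two nodes. They named the affine $D$ quivers as further candidates \cite[\S 1]{BDF2}. For nonabelian $\Gamma$ the quiver branches and the ranks at the nodes are unequal, so that their determinant argument does not apply as it stands. The limit $N\to\infty$ is known (see \cite{AS,BZ} for recent accounts), and the integration formulas of Pan--Peelaers \cite{PP} and Li--Pan \cite{LP} treat a given integral one variable at a time. The finite $N$ corrections for orbifolds proposed in \cite{AFIM} concern abelian groups. To our knowledge, no evaluation valid for all $N$ was known for any nonabelian $\Gamma$.

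Here we solve this problem for all nonabelian $\Gamma$ simultaneously. Let $\Phi$ be a root system of rank $\ell$ and of type $D_\ell$ ($\ell\geq4$), $E_6$, $E_7$, or $E_8$. We also allow type $A_{2k-1}$, since this requires no extra work. We write $Q\subset P$ for the root and weight lattices, $W$ for the Weyl group, $\alpha_i$ and $\omega_i$ ($1\le i\le \ell$) for the simple roots and fundamental weights, and $\rho:=\sum\omega_i$. Roots have squared length $2$. Let $\alpha_0$ be the lowest root, and define $d_i\in\N$ by $\sum_{i=0}^\ell d_i\alpha_i=0$ and $d_0=1$. The affine diagram has $-(\alpha_i,\alpha_j)$ edges between distinct nodes $i$ and $j$.

Throughout, $0<q<1$, $N\in\N$, and $n_i:=Nd_i$. We set
\[
(x)_\infty=(x;q)_\infty:=\prod_{r\geq0}(1-xq^r),\qquad \theta(x):=(x)_\infty(q/x)_\infty .
\]
For matrices $U_i\in \mathrm U(n_i)$ with eigenvalues $z_{i,a}$, let
\[
K(U_0,\dots,U_\ell):=\frac{\prod_{i=0}^{\ell}\prod_{a,a'}\left(qz_{i,a}/z_{i,a'}\right)_\infty^2}{\prod_{\text{edges }ij}\prod_{a,a'}\theta\left(q^{1/2}z_{i,a}/z_{j,a'}\right)}.
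\]
The Schur index of the quiver is the integral with respect to Haar probability measure
\begin{equation}\label{index}
\I_N(b;q):=\frac{1}{(q)_\infty^{2\ell+2}}\int_{\prod_i\mathrm{SU}(n_i)}K(\beta_0U_0,\dots,\beta_\ell U_\ell)\,dU .
\end{equation}
Here $|\beta_i|=1$, and the \emph{baryonic fugacity} $b$ is the character $b^m:=\prod_i\beta_i^{-n_i(m,\alpha_i)}$ of $P$. As we recall in \S\ref{prelim}, the index has the Fourier expansion
\begin{equation}\label{fourier}
\I_N(b;q)=\frac{1}{(q)_\infty^{2\ell+2}}\sum_{m\in P}Z_N(m)b^m,\qquad
Z_N(m):=\int_{\prod_i\mathrm U(n_i)}K(U)\prod_{i=0}^\ell\det(U_i)^{(m,\alpha_i)}\,dU.
\end{equation}
In particular $Z_N(0)$ is the corresponding integral for unitary gauge groups. In type $E_8$ it has $30N$ torus variables.

To state the result, let $k$ be the trivalent node of the finite diagram (the middle node in type $A_{2k-1}$), and put
\[
\omega:=\omega_k,\qquad M:=|\omega|^2,\qquad \Theta:=\sum_{\lambda\in P}q^{\frac{|\lambda|^2}{2}}e^\lambda .
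\]
With $\partial_\mu e^\lambda:=(\mu,\lambda)e^\lambda$, we define the first order differential operator
\begin{equation}\label{Ddef}
\D:=\frac1\Delta\sum_{w\in W}\sgn(w)\,e^{w(\rho-\omega)}\,\partial_{w\omega},\qquad \Delta:=\sum_{w\in W}\sgn(w)e^{w\rho}.
\end{equation}
The ring $\Z[P]^W$ is a polynomial ring in the fundamental characters $\chi_1,\dots,\chi_\ell$, and $\D$ acts on it as $\partial/\partial\chi_k$ (Lemma \ref{Dlem}). We write $[e^m]f$ for the coefficient of $e^m$ in $f$.

\begin{theorem}\label{main}
For all $N\in\N$ and $m\in P$, we have
\[
Z_N(m)=q^{-\frac{N^2M+|m|^2}{2}}\,[e^m]\,\frac{\D^N\Theta}{N!}.
\]
\end{theorem}

\begin{remark}
Thus all ranks are generated by the single function $\Theta(\chi_1,\dots,\chi_k+\kappa,\dots,\chi_\ell)$. In type $A_{2k-1}$, shifting $\chi_k$ changes the middle coefficient of a polynomial. Theta functions at the roots of such a polynomial already occur in \cite[\S 2]{BDF2}, and in this type Theorem \ref{main} is a variant of the formula given there.
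\end{remark}

\begin{corollary}\label{cor}
We have $Z_N(wm)=Z_N(m)$ for $w\in W$. If $m$ is dominant, then
\[
Z_N(m)=\binom{N+(m,\alpha_k)}{N}q^{N(m,\omega)}\left(1+O\big(q^{\frac12}\big)\right).
\]
\end{corollary}

Our second result describes the dependence on $N$. Expansions of indices in powers of $q^N$ are known as \emph{giant graviton expansions} \cite{AFIM,GL}.

\begin{theorem}\label{giant}
Let $m\in P$ be dominant. There are series $F_{j,m}(X;q)\in\mathbb Q[X][[q]]$, of degree at most $2j$ in $X$ and independent of $N$, such that for every $N\in\N$ we have the identity of power series
\[
Z_N(m)=\sum_{\substack{j\in\frac12\Z\\ j\geq(m,\omega)}}q^{jN}F_{j,m}(N;q).
\]
The coefficient of each power of $X$ in $q^{\frac{|m|^2}{2}-\frac{j^2}{2M}}F_{j,m}(X;q)$ is a finite sum of quasimodular forms on a congruence subgroup, with weights in $\frac{\ell-1}{2}+\N_0$.
\end{theorem}

The $F_{j,m}$ are the theta series given in \eqref{Fdef}. For instance, in type $E_8$ we find in \S\ref{examples} that
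\begin{multline}\label{E8}
\I_N(b;q)=\frac{1}{(q)_\infty^8(q^2;q^2)_\infty(q^3;q^3)_\infty(q^5;q^5)_\infty}\\
\times\left(1+\frac{q^{6N}(q^5;q^5)_\infty^2}{(q;q^5)_\infty(q^4;q^5)_\infty}\Big(\sum_{\alpha\in\Phi}b^\alpha+10q\Big)+O\big(q^{7N}\big)\right).
\end{multline}

Finally, we turn to the limit $q\to1$. Di Pietro and Komargodski \cite{DK} predicted the exponential growth rate of such indices, and Eleftheriou \cite{El} studied the asymptotics for circular quivers. We obtain the whole expansion, which turns out to terminate. Let $\h_\R:=P\otimes\R$ and $\h:=P\otimes\C$. We view $e^\lambda$ as the function $e^{(\lambda,x)}$ on $\h$, so that $\partial_\mu$ is a directional derivative, and we set $R(x):=\frac12(x,x)$.

\begin{theorem}\label{asy}
Fix $N\in\N$ and $c<4\pi^2$. As $t\to0^+$, we have
\[
\I_N\left(1;e^{-t}\right)=\frac{\sqrt{|P/Q|}}{(2\pi)^{\ell+1}}\,e^{\frac{(\ell+1)\pi^2}{3t}+\left(\frac{N^2M}{2}-\frac{\ell+1}{12}\right)t}\left(\sum_{r=1}^Na_r(N)\,t^{1-r}+O\left(e^{-\frac ct}\right)\right),
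\]
where
\[
a_r(N):=\frac1{r!}\sum_{\substack{s_1,\dots,s_r\geq1\\ s_1+\dots+s_r=N}}\int_{\h_\R}\prod_{j=1}^r\frac{\D^{s_j}R(x)}{s_j!}\,dx .
\]
These integrals converge absolutely, and $a_N(N)>0$.
\end{theorem}

The proof of Theorem \ref{main} has two steps. We first write $Z_N(m)$ as a trace of vertex operators. Vertex operator descriptions of $ADE$ matrix models are classical; see Kostov \cite{Ko}. In our case the integrals of these operators lie in a finite-dimensional Lie algebra, so the sum over $N$ is a character evaluated on a curve in the corresponding group. We then show that only $\chi_k$ varies along this curve. This is a version of a known property of relativistic Toda Lax matrices (see Brini--van Gemst \cite{BvG}), and $\partial/\partial\chi_k$ is essentially the unit vector field of Dubrovin--Zhang \cite{DZ}. The relation between the branch node and the two-coloring of the affine diagram goes back to Steinberg \cite{St}. We prove directly what we need of these facts.

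In \S\ref{background} we collect the required facts on root systems and vertex operators. Theorems \ref{main} and \ref{giant} are proved in \S\ref{exact}, and \S\ref{examples} works out types $D_4$ and $E_8$. Theorem \ref{asy} is proved in \S\ref{asysec}.

\section{Root Systems and Vertex Operators}\label{background}

\subsection{The branch node}
The following data can be read from the tables in \cite{Bo}, whose numbering we use. Deleting the node $k$ from the finite diagram leaves components of type $A_{p-1}$, and the last column lists the numbers $p$.
\[
\begin{array}{c|c|c|c|c}
\Phi&\sum_{i=0}^\ell d_i^2&M&|\omega_i|^2\text{ for }i\neq k&p\\ \hline
A_{2k-1}&2k&k/2&i(2k-i)/(2k)&k,k\\
D_\ell&4(\ell-2)&\ell-2&1,\dots,\ell-3,\ \ell/4&2,2,\ell-2\\
E_6&24&6&\leq10/3&2,3,3\\
E_7&48&12&\leq15/2&2,3,4\\
E_8&120&30&\leq20&2,3,5
\end{array}
\]
In each case we have
\begin{equation}\label{facts}
4M=\sum_{i=0}^\ell d_i^2,\qquad |\omega_i|<|\omega|\quad(i\neq k),\qquad 2\omega\in Q.
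\end{equation}
The affine diagram is bipartite. Denote its color classes by $B$ and $B'$, with $0\in B$, and define $v$ by
\begin{equation}\label{vdef}
2v:=\sum_{i\in B}d_i\alpha_i=-\sum_{j\in B'}d_j\alpha_j .
\end{equation}
Distinct roots $\alpha_i$ of the same color are orthogonal. Hence $2|v|^2=\sum_Bd_i^2=\sum_{B'}d_j^2$, and
\begin{equation}\label{vfacts}
|v|^2=M,\qquad (v,\alpha_i)=d_i\quad(i\in B),\qquad (v,\alpha_j)=-d_j\quad(j\in B').
\end{equation}

\subsection{Invariants of the Weyl group}
We write $\mu\leq\lambda$ if $\lambda-\mu\in\sum_{i\geq1}\N_0\alpha_i$. Recall that $w\lambda\le\lambda$ for dominant $\lambda$, and that $\mu<\lambda$ implies $|\mu|<|\lambda|$ for dominant $\mu$.

\begin{lemma}\label{Dlem}
On $\Z[P]^W=\Z[\chi_1,\dots,\chi_\ell]$ we have $\D=\partial/\partial\chi_k$.
\end{lemma}

\begin{proof}
Since $\D$ is a derivation, it suffices to show that $\D\chi_i=\delta_{i,k}$. Write $\chi_i=\sum a_\lambda e^\lambda$. By $W$-invariance,
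\[
\Delta\cdot\D\chi_i=\sum_\lambda a_\lambda(\lambda,\omega)\sum_{w\in W}\sgn(w)e^{w(\lambda+\rho-\omega)}.
\]
The inner sum vanishes unless $w(\lambda+\rho-\omega)=\rho+\nu$ for some $w\in W$ and some dominant $\nu$. If $a_\lambda\ne0$, then $w\lambda\leq\omega_i$. Also $w(\rho-\omega)\leq\rho-\omega$, and so $\omega+\nu\leq\omega_i$. Thus $|\omega|\leq|\omega+\nu|\leq|\omega_i|$, and \eqref{facts} forces $i=k$ and $\nu=0$. In this case $w\lambda=\omega$ and $w$ fixes $\rho-\omega$, so $w$ is the identity or the reflection in $\alpha_k$. The two terms $\lambda=\omega$ and $\lambda=\omega-\alpha_k$ give $M\Delta-(M-1)\Delta=\Delta$.
\end{proof}

For dominant $\lambda$ let $O_\lambda:=\sum_{\nu\in W\lambda}e^\nu$, so that $\Theta=\sum_\lambda q^{|\lambda|^2/2}O_\lambda$.

\begin{lemma}\label{tri}
Let $\lambda$ and $m$ be dominant. Then $[e^m]\D^NO_\lambda/N!$ is an integer. It vanishes unless $\lambda\geq N\omega+m$, and it equals $\binom{N+(m,\alpha_k)}{N}$ if $\lambda=N\omega+m$.
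\end{lemma}

\begin{proof}
For dominant $\nu$, the monomial $\chi^\nu:=\prod_{i\ge1}\chi_i^{(\nu,\alpha_i)}$ is $e^\nu$ plus lower terms. Hence $O_\lambda-\chi^\lambda$ is an integral combination of the $\chi^\nu$ with $\nu<\lambda$. The claim follows from $\D^N\chi^\nu/N!=\binom{(\nu,\alpha_k)}{N}\chi^{\nu-N\omega}$.
\end{proof}

\subsection{Vertex operators}
Let $G$ be the simply connected complex group with root system $\Phi$, with Lie algebra $\mathfrak g$ and maximal torus $T$. Let $\mathcal F$ be the Fock space of the operators $\alpha(r)$ ($\alpha\in\h$, $r\in\Z\setminus\{0\}$) with $[\alpha(r),\gamma(s)]=r(\alpha,\gamma)\delta_{r+s,0}$, and put
\[
V:=\bigoplus_{\lambda\in P}V_\lambda,\qquad V_\lambda:=\mathcal F\otimes e^\lambda .
\]
On $V_\lambda$, the operator $\alpha(0)$ is the scalar $(\alpha,\lambda)$, and $L_0$ is $|\lambda|^2/2$ plus the degree in $\mathcal F$. Choose a bimultiplicative $\epsilon:Q\times Q\to\{\pm1\}$ with $\epsilon(\alpha,\alpha)=(-1)^{|\alpha|^2/2}$, and choose representatives $\lambda_0$ of $P/Q$. For $\alpha,\gamma\in Q$ set $e_\alpha e^{\lambda_0+\gamma}:=\epsilon(\alpha,\gamma)e^{\lambda_0+\alpha+\gamma}$. For $\alpha\in\Phi$ define
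\[
X_\alpha(z):=\exp\Big(\sum_{r\geq1}\frac{\alpha(-r)}{r}z^r\Big)\exp\Big(-\sum_{r\geq1}\frac{\alpha(r)}{r}z^{-r}\Big)e_\alpha z^{\alpha(0)+1}.
\]

\begin{proposition}[Frenkel--Kac \cite{FK}; see also Chapter 7 of \cite{FLM}]\label{FKprop}
There is an action of $\mathfrak g$ on $V$, commuting with $L_0$, in which $\alpha\in\h$ acts by $\alpha(0)$ and a root vector for $\alpha\in\Phi$ acts by the constant term of $X_\alpha(z)$.
\end{proposition}

The eigenspaces of $L_0$ are finite-dimensional, and so they are $G$-modules. For $h\in T$ we have
\begin{equation}\label{char}
\tr_V\left(hq^{L_0}\right)=\frac{\Theta(h)}{(q)_\infty^\ell}.
\end{equation}
We also require the following standard trace formula.

\begin{lemma}\label{trace}
Let $\gamma_1,\dots,\gamma_n\in\Phi$ have sum zero. For $|z_1|>\dots>|z_n|>q|z_1|$,
\[
\tr_{V_\lambda}\left(X_{\gamma_1}(z_1)\cdots X_{\gamma_n}(z_n)q^{L_0}\right)
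=\pm\, q^{\frac{|\lambda|^2}2}(q)_\infty^{2n-\ell}\prod_{a}z_a^{1+(\gamma_a,\lambda+\gamma_{a+1}+\dots+\gamma_n)}\prod_{a<a'}\theta\Big(\frac{z_{a'}}{z_a}\Big)^{(\gamma_a,\gamma_{a'})},
\]
where the sign is independent of $\lambda$ and $q$.
\end{lemma}

\begin{proof}
The operators on $\C[P]$ give $q^{|\lambda|^2/2}$, the monomial, and the scalar $e_{\gamma_1}\cdots e_{\gamma_n}=\pm1$. Moving all annihilation operators to the right gives $\prod_{a<a'}(1-z_{a'}/z_a)^{(\gamma_a,\gamma_{a'})}$. To each oscillator we then apply
\[
\tr_{\C[x]}\left(e^{Ax}e^{A'\frac{d}{dx}}y^{x\frac d{dx}}\right)=\sum_{r,s\ge0}\binom rs\frac{(AA')^s}{s!}y^r=\frac1{1-y}\exp\Big(\frac{AA'y}{1-y}\Big).
\]
This gives $(q)_\infty^{-\ell}\prod_{a,a'}(qz_a/z_{a'})_\infty^{(\gamma_a,\gamma_{a'})}$. The products obtained are power series in $z_2/z_1,\dots,z_n/z_{n-1}$ and $qz_1/z_n$, and they converge in the stated region.
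\end{proof}

\section{Exact Formulas for the Schur Indices}\label{exact}

In this section we prove Theorem \ref{main}, Corollary \ref{cor}, and Theorem \ref{giant}.

\subsection{Preliminaries}\label{prelim}
We first justify \eqref{fourier}. Since $\mathrm{SU}(n_i)$ contains the scalar $n_i$-th roots of unity, the integral in \eqref{index} is a real analytic function of the $\beta_i^{n_i}$. Its Fourier coefficient at $\prod\beta_i^{-n_ir_i}$ is the integral of $K(U)\prod\det(U_i)^{r_i}$ over $\prod \mathrm U(n_i)$. As $K$ is invariant under a common rescaling of the $U_i$, this vanishes unless $\sum d_ir_i=0$, that is, unless $r_i=(m,\alpha_i)$ for some $m\in P$. This proves \eqref{fourier}, with absolute convergence.

Let $x_i\in\mathfrak g$ be the root vector for $\alpha_i$ from Proposition \ref{FKprop} ($0\le i\le\ell$). Those of the same color commute. For $N\geq0$ we set
\[
Y_N:=\prod_{i\in B}\frac{x_i^{Nd_i}}{(Nd_i)!}\prod_{j\in B'}\frac{x_j^{Nd_j}}{(Nd_j)!}.
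\]
Note that $v\in P$ by \eqref{vfacts}.

\begin{lemma}\label{astrace}
With a sign independent of $m$ and $q$, we have
\[
\tr_{V_{Nv+m}}\left(Y_Nq^{L_0}\right)=\pm\,\frac{q^{\frac{N^2M+|m|^2}2}}{(q)_\infty^{\ell}}\,Z_N(m).
\]
\end{lemma}

\begin{proof}
Let $n:=\sum n_i$. By Weyl's integration formula, $Z_N(m)$ is the mean value over the torus $|z_{i,a}|=1$ of
\begin{equation}\label{weyl}
\frac{(q)_\infty^{2n}}{\prod_in_i!}\cdot\frac{\prod_{i,a}z_{i,a}^{(m,\alpha_i)}\prod_i\prod_{a\neq a'}\theta(z_{i,a}/z_{i,a'})}{\prod_{\text{edges }ij}\prod_{a,a'}\theta\left(q^{1/2}z_{j,a'}/z_{i,a}\right)} .
\end{equation}
Since $\theta(q^{1/2}x)=\theta(q^{1/2}/x)$, we may assume that $i\in B$ and $j\in B'$ for every edge.

Now apply Lemma \ref{trace} with $\lambda=Nv+m$ to the operators $X_{\alpha_i}(z_{i,a})$, $1\le a\le n_i$, placing those with $i\in B$ on the left. The constant term of the result, divided by $\prod n_i!$, is the trace in question. By \eqref{vdef} and \eqref{vfacts}, the exponent of $z_{i,a}$ in the monomial of Lemma \ref{trace} equals $(m,\alpha_i)+n_i+1-2a$ for both colors. From $\theta(x)=-x\theta(1/x)$ we obtain
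\[
\prod_{a<a'}\theta(z_{i,a'}/z_{i,a})^2=\pm\prod_az_{i,a}^{2a-1-n_i}\prod_{a\neq a'}\theta(z_{i,a}/z_{i,a'}),
\]
so the monomial that remains is $\prod z_{i,a}^{(m,\alpha_i)}$. Each edge contributes $\prod_{a,a'}\theta(z_{j,a'}/z_{i,a})^{-1}$.

There are no poles between variables of the same color. We may therefore compute the constant term on the torus where $|z_{i,a}|=1$ for $i\in B$ and $|z_{j,a}|=q^{1/2}$ for $j\in B'$. Replace $z_{j,a}$ by $q^{1/2}z_{j,a}$ for $j\in B'$. By \eqref{vdef}, this multiplies the monomial by $q^{-N(v,m)}$. We arrive at \eqref{weyl} multiplied by $\pm(q)_\infty^{-\ell}q^{|Nv+m|^2/2-N(v,m)}$, which gives the claim because $|v|^2=M$.
\end{proof}

\subsection{A line of conjugacy classes}
For $\kappa\in\C$ define
\[
g(\kappa):=\exp\Big(\kappa x_0+\sum_{i\in B\setminus\{0\}}x_i\Big)\exp\Big(\sum_{j\in B'}x_j\Big)\in G.
\]
A monomial $\prod x_i^{r_i}$ has weight zero exactly when $(r_i)=(Nd_i)$ for some $N\geq0$. Thus, for every finite-dimensional $G$-module $L$ and every $h\in T$,
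\begin{equation}\label{expand}
\tr_L\big(hg(\kappa)\big)=\sum_{N\geq0}\kappa^N\tr_L(hY_N).
\end{equation}

\begin{lemma}\label{line}
There is a constant $C\in\C$ such that, for all $h\in T$ and $\kappa\in\C$,
\[
\chi_i\big(hg(\kappa)\big)=\chi_i(h)+\delta_{i,k}\,C\kappa\, e^v(h).
\]
\end{lemma}

\begin{proof}
We use \eqref{expand} for the irreducible module of highest weight $\omega_i$. Suppose that $N\geq1$ and that $Y_N$ is nonzero on the weight space of $\mu$. The factors of $Y_N$ indexed by $B'$ act first, so $\mu-2Nv$ is also a weight. By \eqref{facts} and \eqref{vfacts},
\[
2N|v|\leq|\mu|+|2Nv-\mu|\leq2|\omega_i|\leq2|v|.
\]
Equality must hold throughout, which gives $N=1$, $i=k$, and $\mu=v$. The lemma follows, with $C$ the trace of $Y_1$ on this weight space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
The character $f$ of a finite-dimensional $G$-module $L$ is a polynomial in the $\chi_i$. Lemma \ref{line}, Lemma \ref{Dlem}, Taylor's formula, and \eqref{expand} give
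\[
\tr_L(hY_N)=C^Ne^{Nv}(h)\frac{\D^Nf(h)}{N!}.
\]
We apply this to each eigenspace of $L_0$ in $V$ and use \eqref{char}. Taking the coefficient of $e^{Nv+m}$ yields
\[
\tr_{V_{Nv+m}}\left(Y_Nq^{L_0}\right)=\frac{C^N}{(q)_\infty^\ell}\,[e^m]\frac{\D^N\Theta}{N!}.
\]
By Lemma \ref{astrace}, the theorem holds after multiplying its right hand side by a constant $\pm C^N$ which is independent of $m$ and $q$. To find this constant, take $m=0$ and let $q\to0$. Then $K\to1$, so $Z_N(0)\to1$. By Lemma \ref{tri}, we also have $q^{-N^2M/2}[e^0]\D^N\Theta/N!\to1$. Hence the constant is $1$.

The first claim of the corollary holds because $\D^N\Theta$ is $W$-invariant. For the second, Lemma \ref{tri} shows that the lowest power of $q$ comes from $\lambda=N\omega+m$ alone. Moreover $Z_N(m)$ is by definition a power series in $q^{1/2}$.
\end{proof}

\subsection{The giant graviton expansion}\label{ggsec}
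We now expand the shift $\chi_k\mapsto\chi_k+\kappa$ at $\kappa=\infty$. The roots $\alpha_i$ with $i\neq0,k$ span $\omega^\perp$ and belong to a subgroup $G'\cong\prod\mathrm{SL}_p$ of $G$. Its Weyl group $W'$ is the stabilizer of $\omega$. Let $\rho_p\in\omega^\perp$ be the Weyl vector of a factor $\mathrm{SL}_p$, and set
\[
\xi:=\sum\frac{\rho_p}{p},\qquad\zeta^\nu:=e^{2\pi\ii(\nu,\xi)},
\]
where the sum runs over the factors. The component of $\zeta=\exp(2\pi\ii\xi)$ in $\mathrm{SL}_p$ has characteristic polynomial $x^p+(-1)^p$. Hence the fundamental characters of $G'$ vanish at $\zeta$. Their differentials at $\zeta$ are linearly independent, since the eigenvalues in each factor are distinct.

Let $\mathcal A:=\C[P]^W$. As $2\omega\in Q$, every $y\in\varepsilon\mathcal A[[\varepsilon]]\otimes\h$ defines a homomorphism of $\C$-algebras
\[
\sigma_y:\C[P]\to\mathcal A((\varepsilon)),\qquad e^\nu\mapsto\varepsilon^{-2(\nu,\omega)}\zeta^\nu\exp\big((\nu,y)\big).
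\]

\begin{lemma}\label{implicit}
There is a unique $y$ such that $\sigma_y(\chi_i)=\chi_i+\delta_{i,k}\varepsilon^{-2M}$ for $1\le i\le\ell$.
\end{lemma}

\begin{proof}
Write $\chi_i=\sum_\nu a_{i,\nu}e^\nu$. The conditions read
\begin{equation}\label{system}
\Psi_i(y,\varepsilon):=\sum_\nu a_{i,\nu}\,\varepsilon^{2(\omega_i-\nu,\omega)}\zeta^\nu\exp\big((\nu,y)\big)=\delta_{i,k}+\varepsilon^{2(\omega_i,\omega)}\chi_i .
\end{equation}
The exponents of $\varepsilon$ are nonnegative integers, and $(\omega_i,\omega)>0$. The weights that survive at $\varepsilon=0$ are those of the irreducible $G'$-module generated by the highest weight vector. Thus $\Psi_k(y,0)=\exp((\omega,y))$. For $i\neq k$, the function $\Psi_i(y,0)$ is $\exp((\omega_i,\omega)(\omega,y)/M)$ times the $i$-th fundamental character of $G'$ at $\zeta\exp(y^\perp)$, where $y^\perp$ is the projection to $\omega^\perp$. It follows that $\Psi_i(0,0)=\delta_{i,k}$ and that the Jacobian with respect to $y$ is invertible at $(0,0)$. The formal implicit function theorem completes the proof.
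\end{proof}

\begin{proof}[Proof of Theorem \ref{giant}]
With $y$ as in Lemma \ref{implicit}, write
\[
\exp\big((\nu,y)\big)=\sum_{j\in\frac12\Z}S_j(\nu)\varepsilon^{2j}.
\]
Then $S_j=0$ for $j<0$, and $S_j$ is a polynomial in $\nu$ of degree at most $2j$ with coefficients in $\mathcal A$. For $f=\sum a_\nu e^\nu\in\mathcal A$, Taylor's formula gives $\sigma_y(f)=\sum_N\varepsilon^{-2MN}\D^Nf/N!$. Comparing coefficients, and using $\zeta^\omega=1$, we obtain
\begin{equation}\label{atinfinity}
\frac{\D^Nf}{N!}=\sum_{\mu\in P}a_{N\omega+\mu}\,\zeta^\mu S_{(\mu,\omega)}(N\omega+\mu).
\end{equation}
We apply this to the coefficient of each power of $q$ in $\Theta$. Theorem \ref{main} then gives $Z_N(m)=\sum_jq^{jN}F_{j,m}(N;q)$, where
\begin{equation}\label{Fdef}
F_{j,m}(X;q):=\sum_{\substack{\mu\in P\\(\mu,\omega)=j}}\zeta^\mu\,[e^m]S_j(X\omega+\mu)\,q^{\frac{|\mu|^2-|m|^2}2}.
\end{equation}

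We next group the terms of \eqref{Fdef} into $W'$-orbits. Let $\mu$ satisfy $(\mu,\alpha_i)\geq0$ for $i\neq0,k$. If $N$ is large, then $\lambda:=N\omega+\mu$ is dominant. Moreover $(w\lambda,\omega)<NM$ for all $w\notin W'$, because $(w\omega,\omega)<M$. For such $N$, equation \eqref{atinfinity} becomes
\[
\sum_{\mu'\in W'\mu}\zeta^{\mu'}[e^m]S_j(N\omega+\mu')=[e^m]\frac{\D^NO_\lambda}{N!}.
\]
The left hand side is a polynomial in $N$. By Lemma \ref{tri} it has rational coefficients, and it vanishes identically unless $\mu=m+\gamma$ with $\gamma\geq0$. In that case $j\geq(m,\omega)$, and the exponent of $q$ in \eqref{Fdef} is $(m,\gamma)+|\gamma|^2/2\in\N_0$. This proves that $F_{j,m}\in\mathbb Q[X][[q]]$, and that $F_{j,m}=0$ for $j<(m,\omega)$.

Finally, we have $|\mu|^2=j^2/M+|\mu^\perp|^2$. If the sum \eqref{Fdef} is not empty, then $\mu^\perp$ runs through a rational translate of the lattice $P\cap\omega^\perp$ of rank $\ell-1$, and $\zeta^\mu$ is periodic. Every polynomial in $\mu^\perp$ is a sum of terms $|\mu^\perp|^{2s}H(\mu^\perp)$ with $H$ homogeneous and harmonic. The theta series of such a translate, with periodic coefficients and harmonic polynomial $H$, is a modular form of weight $\frac{\ell-1}2+\deg H$ on a congruence subgroup \cite[\S 2]{Sh}. The factor $|\mu^\perp|^{2s}$ amounts to applying $(2q\frac d{dq})^s$, which produces a quasimodular form.
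\end{proof}

\section{Examples}\label{examples}

We compute the first two terms of the expansion in types $D_4$ and $E_8$. Both cases rest on an evaluation for $\mathrm{SL}_p$. Let $e_1,\dots,e_{p-1}$ be its fundamental characters, and let $\Theta_{p,r}$ be the part of its theta function supported on the class $r\in\Z/p\Z$ of weights modulo roots. Put $E(x):=1+e_1x+\dots+e_{p-1}x^{p-1}+x^p$ and $E^*(x):=x^pE(1/x)$. The triple product identity gives
\[
\Theta_{p,r}=q^{-\frac{r^2}{2p}}(q)_\infty^p\,[z^r]\prod_{n\geq1}E\big(q^{n-\frac12}z\big)E^*\big(q^{n-\frac12}z^{-1}\big).
\]
At the point $e_1=\dots=e_{p-1}=0$ we obtain
\begin{equation}\label{SLp}
\Theta_{p,0}=\frac{(q)_\infty^p}{(q^p;q^p)_\infty},\qquad\frac{\partial\Theta_{p,1}}{\partial e_1}=q^{\frac{p-1}{2p}}\,\Theta_{p,0}\,H_p,
\end{equation}
where, by the partial fraction expansion of the reciprocal of a theta function,
\[
H_p:=\sum_{s\in\Z}\frac{(-1)^sq^{\frac{ps(s+1)}2}}{1-q^{1+ps}}=\frac{(q^p;q^p)_\infty^2}{(q;q^p)_\infty(q^{p-1};q^p)_\infty}.
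\]
At this point $\Theta_{p,r}=0$ for $r\neq0$, and $\partial\Theta_{p,r}/\partial e_1=0$ for $r\neq1$. In particular the term $j=0$ of Theorem \ref{giant} gives the large $N$ limit
\[
\I_\infty(q)=\frac1{(q)_\infty^{2\ell+2}}\prod_p\frac{(q)_\infty^p}{(q^p;q^p)_\infty},
\]
the product being over the last column of the table in \S\ref{background}. In type $A_{2k-1}$ this agrees with \cite[(1.5)]{BDF2}.

\medskip\noindent
{\bf Example 1: $D_4$.}\\
Here $k=2$, $M=2$, and $G'=\mathrm{SL}_2^3$, and only integers $j$ occur. The coefficient of $\varepsilon^2$ in $\Psi_i(0,\varepsilon)$ is the trace of $\zeta$ on a tensor product of two or three standard representations, so it vanishes. By \eqref{system}, the $\varepsilon^2$-coefficient of $y$ lies in $\omega^\perp$, and it changes the character $e_1$ of the $i$-th factor by $\chi_i$ ($i=1,3,4$). The weights of these three characters have squared length $1$. Thus \eqref{Fdef} and \eqref{SLp} give
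\[
\I_N(b;q)=\frac1{(q)_\infty^4(q^2;q^2)_\infty^3}\left(1+q^N\frac{(q^2;q^2)_\infty^4}{(q)_\infty^2}\big(\chi_1(b)+\chi_3(b)+\chi_4(b)\big)+O\big(q^{2N}\big)\right).
\]

For $N=1$ the theory is the $\mathrm{SU}(2)$ theory with four flavors, which provides a check. Modulo $q^3$, Theorem \ref{main} gives the following values, up to $W$ and triality.
\[
\begin{array}{c|ccccc}
m&0&\omega_1&\omega_2&2\omega_1&\omega_3+\omega_4\\ \hline
\text{number of weights}&1&24&24&24&96\\
Z_1(m)&1-6q+12q^2&q-4q^2&2q^2&q^2&q^2
\end{array}
\]
The total is $1+18q+84q^2$. This agrees with the known formula $(q)_\infty^{10}\I_1(1;q)=\sum_{n\geq1}n\sigma_3(n)q^{n-1}$ (see \cite{AK,BLLPRR}).

\medskip\noindent
{\bf Example 2: $E_8$.}\\
Here $k=4$, $M=30$, and $G'=\mathrm{SL}_2\times\mathrm{SL}_3\times\mathrm{SL}_5$, and again only integers $j$ occur. The element $\zeta$ is conjugate to its product with any central element of $G'$. Its trace therefore vanishes on every module with nontrivial central character.

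The coefficient of $\varepsilon^{2n}$ in $\Psi_i(0,\varepsilon)$ is the trace of $\zeta$ on a module with the central character of $\omega_i-n\alpha_4$. For $1\leq n\leq6$, this character is trivial only if $n=6$ and $i=8$. The module is then $\C\oplus\mathfrak{sl}_2\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_5$, on which $\zeta$ has trace $1-3=-2$. Furthermore $(\omega_8,\omega)=6$, while $(\omega_i,\omega)\geq10$ for $i\neq8$.

By \eqref{system} we conclude that $y=O(\varepsilon^{12})$. Its $\varepsilon^{12}$-coefficient lies in $\omega^\perp$ and changes only the character $e_1$ of $\mathrm{SL}_5$, namely by
\[
\chi_8+2=\sum_{\alpha\in\Phi}e^\alpha+10 .
\]
Hence $F_{j,m}=0$ for $0<j<6$. Since $\frac{6^2}{2M}+\frac25=1$, equation \eqref{SLp} gives
\[
F_{6,m}=q^{1-\frac{|m|^2}2}F_{0,0}\,H_5\,[e^m](\chi_8+2).
\]
This proves \eqref{E8}.

\section{The Asymptotic Behavior of the Schur Indices}\label{asysec}

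To prove Theorem \ref{asy}, we write the index as an $\ell$-dimensional integral and apply the modular inversion of $\Theta$ under the integral sign. The latter step is standard; for theta quotients in one variable see, for example, \cite[\S 5]{BF}. The additional difficulty here is that the coefficients of $\D$ are singular along the walls.

Let $\Omega:=\{x\in\h:|\mathrm{Im}(x)|<1\}$. In $\Omega$, the function $\Delta=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$ vanishes only on the hyperplanes $\alpha^\perp$, and to first order. Hence $\D$ preserves the space of $W$-invariant holomorphic functions on $\Omega$. For $x\in\h_\R$ put $\|x\|:=\max_w(w\omega,x)$. The orbit $W\omega$ spans $\h_\R$ and has sum zero, so $\|x\|\gg|x|$. We need the following estimate, which is proved after the theorem.

\begin{lemma}\label{bound}
For each $s\in\N$ there are constants $C_s$ and $A_s$ with the following property. If $f$ is holomorphic and $W$-invariant on $\Omega$, $x\in\h_\R$, and $0<\delta\leq\frac14$, then
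\[
|\D^sf(x)|\leq C_s\,\delta^{-A_s}e^{-s\|x\|}\max_{|z|\leq\delta}|f(x+z)|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{asy}]
Let $q=e^{-t}$ with $t\le\frac14$. The series $\sum_\lambda q^{|\lambda|^2/2}\D^NO_\lambda$ converges locally uniformly to $\D^N\Theta$ away from the zeros of $\Delta$, and hence on all of $\h$ by the maximum principle. Theorem \ref{main} therefore gives the Laurent expansion
\[
\frac{\D^N\Theta(x)}{N!}=q^{\frac{N^2M}2}\sum_{m\in P}Z_N(m)q^{\frac{|m|^2}2}e^{(m,x)}.
\]
We integrate this against $(2\pi t)^{-\ell/2}e^{-R(x)/t}$, which turns $e^{(m,x)}$ into $q^{-|m|^2/2}$. Since $\sum|Z_N(m)|<\infty$, we may do so termwise, and we find that
\begin{equation}\label{gauss}
q^{\frac{N^2M}2}(q)_\infty^{2\ell+2}\,\I_N(1;q)=\frac1{(2\pi t)^{\ell/2}}\int_{\h_\R}e^{-\frac{R(x)}t}\,\frac{\D^N\Theta(x)}{N!}\,dx.
\end{equation}
Poisson summation gives
\[
\Theta(x)=\sqrt{|P/Q|}\Big(\frac{2\pi}t\Big)^{\frac\ell2}\left(e^{\frac{R(x)}t}+\mathcal E(x)\right),\qquad\mathcal E(x):=\sum_{\gamma\in Q\setminus\{0\}}e^{\frac{R(x+2\pi\ii\gamma)}t}.
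\]
Both summands are $W$-invariant. As $\D$ is a derivation, the first one satisfies
\[
e^{-\frac Rt}\,\frac{\D^Ne^{\frac Rt}}{N!}=\sum_{r=1}^N\frac{t^{-r}}{r!}\sum_{\substack{s_1,\dots,s_r\geq1\\s_1+\dots+s_r=N}}\prod_{j=1}^r\frac{\D^{s_j}R}{s_j!}.
\]
Lemma \ref{bound} with $\delta=\frac14$ shows that $\D^sR(x)\ll(1+|x|)^2e^{-s\|x\|}$. Thus the integrals $a_r(N)$ converge absolutely.

To estimate the contribution of $\mathcal E$, let $x\in\h_\R$ and $|z|\leq\delta:=t/(1+|x|)$. Then
\[
\mathrm{Re}\,R(x+z+2\pi\ii\gamma)\leq R(x)+\delta|x|+\tfrac12\delta^2-2\pi^2|\gamma|^2+2\pi\delta|\gamma| .
\]
Since $|\gamma|^2\geq2$ for $\gamma\in Q\setminus\{0\}$, it follows that $\mathcal E(x+z)\ll e^{(R(x)-4\pi^2)/t}$, uniformly in $x$ and $t$. By Lemma \ref{bound},
\[
\int_{\h_\R}e^{-\frac{R(x)}t}\left|\D^N\mathcal E(x)\right|dx\ll t^{-A_N}e^{-\frac{4\pi^2}t}\int_{\h_\R}(1+|x|)^{A_N}e^{-N\|x\|}dx\ll e^{-\frac ct}.
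\]
The right hand side of \eqref{gauss} is therefore
\[
\sqrt{|P/Q|}\;t^{-\ell}\Big(\sum_{r=1}^Na_r(N)t^{-r}+O\big(e^{-\frac ct}\big)\Big).
\]
The stated expansion now follows from the transformation law of Dedekind's eta function, in the form
\[
(q)_\infty=\sqrt{\frac{2\pi}t}\,e^{\frac t{24}-\frac{\pi^2}{6t}}\left(1+O\Big(e^{-\frac{4\pi^2}t}\Big)\right).
\]

It remains to show that $a_N(N)=\frac1{N!}\int(\D R)^Ndx$ is positive. Let $G_c$ be the compact form of $G$ and $\Pi(x):=\prod_{\alpha>0}(\alpha,x)$. Harish-Chandra's formula \cite{HC} states that, for $\lambda,x\in\h_\R$,
\[
\sum_{w\in W}\sgn(w)e^{(w\lambda,x)}=\frac{\Pi(\lambda)\Pi(x)}{\Pi(\rho)}\int_{G_c}e^{(\mathrm{Ad}(u)\lambda,x)}du,
\]
where the exponent in the integral is real. We put $\lambda=\rho-\omega+s\omega$ and differentiate at $s=0$. The only positive root orthogonal to $\rho-\omega$ is $\alpha_k$, and so \eqref{Ddef} gives
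\[
\D R(x)=\frac{\prod_{\alpha>0,\,\alpha\neq\alpha_k}(\alpha,\rho-\omega)}{\Pi(\rho)}\prod_{\alpha>0}\frac{(\alpha,x)}{2\sinh\frac{(\alpha,x)}2}\int_{G_c}e^{(\mathrm{Ad}(u)(\rho-\omega),x)}du>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $J$ be the number of positive roots. It suffices to prove that
\begin{equation}\label{onestep}
|\D f(x)|\ll\delta^{-J-1}e^{-\|\mathrm{Re}(x)\|}\max_{|z|\leq\delta}|f(x+z)|
\end{equation}
for $|\mathrm{Im}(x)|\leq\frac12$. Indeed, the lemma follows on applying \eqref{onestep} $s$ times with $\delta/s$ in place of $\delta$.

By $W$-invariance we may assume that $\mathrm{Re}(x)$ is dominant, so that $\|\mathrm{Re}(x)\|=(\omega,\mathrm{Re}(x))$. Consider the points $x':=x+u\rho/|\rho|$ with $u\in\C$. For each $\alpha>0$, the function $(\alpha,x')$ has exactly one zero $u_\alpha$. Choose $r\in[\frac\delta4,\frac\delta2]$ at distance at least $\frac{\delta}{8(J+1)}$ from every $|u_\alpha|$. On the circle $|u|=r$ we have
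\[
|(\alpha,x')|\gg\delta,\qquad\mathrm{Re}(\alpha,x')\geq-1,\qquad|\mathrm{Im}(\alpha,x')|\leq1 .
\]
Hence $|1-e^{-(\alpha,x')}|\gg\delta$, and so $|\Delta(x')|\gg\delta^Je^{(\rho,\mathrm{Re}(x))}$. On the other hand, $\rho-\omega$ is dominant, and Cauchy's estimate on discs of radius $\delta/2$ gives
\[
\Big|\sum_{w\in W}\sgn(w)e^{(w(\rho-\omega),x')}\partial_{w\omega}f(x')\Big|\ll\delta^{-1}e^{(\rho-\omega,\mathrm{Re}(x))}\max_{|z|\leq\delta}|f(x+z)|.
\]
Thus $\D f(x')$ is bounded on the circle by the right hand side of \eqref{onestep}. Since it is holomorphic in $u$, the maximum principle gives the same bound at $u=0$.
\end{proof}

\end{document}
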